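\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{question}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\td}{\,\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\bv}{bv}
\DeclareMathOperator{\Dom}{Dom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
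\renewcommand{\epsilon}{\varepsilon}

\title{The spectrum of a certain fourth order differential operator for complex parameters and arbitrary boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hilgert, Kobayashi, Mano and M\"ollers diagonalized one self-adjoint realization of a fourth order differential operator $\mathcal{D}_{\mu,\nu}$ for certain integers $\mu,\nu$. We determine the spectrum of every closed realization of $\mathcal{D}_{\mu,\nu}$ for all $\mu,\nu\in\CC$. It is either the whole plane or the zero set of an explicit entire function built from Gamma functions. In the second case the root functions always form a Riesz basis with parentheses. We find exactly the parameters for which the parentheses can be removed for all boundary conditions; all real parameters are among them.
\end{abstract}

\tableofcontents

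\section{Introduction}

The spectra of the classical second order operators of Bessel, Laguerre and Jacobi can be described in closed form, whatever the parameters and the boundary conditions are. In this article we show that the same is true of the fourth order operator
\begin{equation*}
 \mathcal{D}_{\mu,\nu}=\frac{1}{x^2}\left((\theta+\nu)(\theta+\mu+\nu)-x^2\right)\left(\theta(\theta+\mu)-x^2\right)-\frac{(\mu-\nu)(\mu+\nu+2)}{2},
\end{equation*}
where $\theta=x\frac{\mathrm d}{\mathrm dx}$. It was introduced by Hilgert, Kobayashi, Mano and M\"ollers \cite{HKMMa}, together with eigenfunctions $\Lambda_{2,j}^{\mu,\nu}$ defined by
\begin{equation*}
 \sum_{j=0}^\infty t^j\Lambda_{2,j}^{\mu,\nu}(x)=(1-t)^{-\frac{\mu+\nu+2}{2}}\,\widetilde I_{\frac\mu2}\Big(\frac{tx}{1-t}\Big)\widetilde K_{\frac\nu2}\Big(\frac{x}{1-t}\Big).
\end{equation*}
Here $\widetilde I_a(z)=(z/2)^{-a}I_a(z)$ and $\widetilde K_a(z)=(z/2)^{-a}K_a(z)$. Their main result \cite[Theorems A and B]{HKMMa} assumes that
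\begin{equation}
 \mu,\nu\in\ZZ,\qquad\mu\geq\nu\geq-1,\qquad\mu+\nu\in2\NN_0,\tag{IC}\label{IC}
\end{equation}
and states that the $\Lambda_{2,j}^{\mu,\nu}$ account for the whole $L^2$-spectrum and form an orthogonal basis of $L^2(\RR_+,x^{\mu+\nu+1}\td x)$. The proof uses the minimal representation of $O(\mu+3,\nu+3)$, which selects both the parameters and the boundary condition. This leaves the following problem.

\begin{question}
What is the spectrum of $\mathcal{D}_{\mu,\nu}$ for arbitrary parameters and boundary conditions, and when is there an eigenfunction expansion?
\end{question}

Let $\mu,\nu\in\CC$ and put
\begin{equation*}
 \alpha=\frac{\mu+\nu}2,\quad\beta=\frac{\mu-\nu}2,\quad p(s)=(s^2-\alpha^2)(s^2-\beta^2),\quad\kappa_j=2j+\mu+1.
\end{equation*}
The map $u\mapsto x^{\alpha+1}u$ is unitary from $L^2(\RR_+,x^{\Re(\mu+\nu)+1}\td x)$ onto $\cH=L^2(\RR_+,\mathrm dx/x)$. It turns $\mathcal{D}_{\mu,\nu}+\frac12(\mu+1)^2+\frac12(\nu+1)^2$ into
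\begin{equation*}
 L=x^{-1}p(\theta)x^{-1}-2\theta^2+x^2+\alpha^2+\beta^2-1.
\end{equation*}
This operator is unchanged if $\mu$ and $\nu$ are interchanged or if either changes sign. So there is no loss in assuming
\begin{equation}
 \Re\mu\geq\Re\nu\geq0,\qquad\text{that is,}\qquad\Re\alpha\geq\Re\beta\geq0.\tag{N}\label{N}
\end{equation}
Let $2d$ be the number of roots of $p$, counted with multiplicity, in the strip $|\Re s|<1$. Thus $d\in\{0,1,2\}$. The first two results are proved in Section \ref{sec:Lambda}.

\begin{thmA}[$L^2$-solutions]
Assume \eqref{N}. If $d\geq1$, then for every $\kappa\in\CC$ the solutions of $Lg=\kappa^2g$ in $\cH$ form a space of dimension $d$. If $d=0$, this space is spanned by $x^{\alpha+1}\Lambda_{2,j}^{\mu,\nu}$ for $\kappa=\pm\kappa_j$ ($j\in\NN_0$) and is zero for all other $\kappa$.
\end{thmA}

Under \eqref{IC} one has $d\geq1$ if $\mu=\nu$ or $(\mu,\nu)=(1,-1)$. In these cases \cite[Theorem A]{HKMMa} must therefore be read as a statement about the self-adjoint extension constructed there. It does not hold for the differential equation without a boundary condition.

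\begin{thmB}[Riesz basis]
For all $\mu,\nu\in\CC$ with $\Re(\mu\pm\nu)>-2$, the functions $\sqrt{j+1}\,\Lambda_{2,j}^{\mu,\nu}$ ($j\in\NN_0$) form a Riesz basis of $L^2(\RR_+,x^{\Re(\mu+\nu)+1}\td x)$.
\end{thmB}

Outside this range $\Lambda_{2,0}^{\mu,\nu}$ is zero or not square integrable.

Our main results concern arbitrary boundary conditions. Let $L_{\min}$ be the closure of $L$ on $C_c^\infty(\RR_+)$, and let $L_{\max}$ have domain $\{g\in\cH:Lg\in\cH\}$. Let $V$ be the $2d$-dimensional span of the functions $x^a\log^nx$, where $a$ is a root of $p$ with $|\Re a|<1$ and $n$ is less than its multiplicity. Each $g\in\Dom L_{\max}$ has a boundary value $\bv(g)\in V$ such that $g$ agrees with $x\bv(g)$ near $0$, modulo $\Dom L_{\min}$. The closed operators between $L_{\min}$ and $L_{\max}$ are precisely the restrictions $L_W$ of $L_{\max}$ to $\bv^{-1}(W)$, where $W$ is a subspace of $V$ (Proposition \ref{prop:Domain}).

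We pair $V$ with holomorphic functions by $\langle x^a\log^nx,f\rangle=f^{(n)}(a)$, and set
\begin{gather*}
 F(m,\kappa)=\frac1{\Gamma(\frac{1+m+\kappa}2)\Gamma(\frac{1+m-\kappa}2)},\qquad
 \gamma(s)=2^s\prod_{a=\pm\alpha,\pm\beta}\Gamma\Big(1+\frac{s-a}2\Big),\\
 k(s,s')=\gamma(s)\gamma(s')\sin\frac{\pi(s'-s)}2.
\end{gather*}
The following is proved in Sections \ref{sec:Char} and \ref{sec:Asymp}.

\begin{thmC}[Spectrum]
Let $\mu,\nu\in\CC$ satisfy \eqref{N}. If $\dim W\neq d$, the spectrum of $L_W$ is $\CC$. If $W$ has a basis $v_1,\ldots,v_d$, then $L_W$ has compact resolvent and its spectrum is $\{\kappa^2:\Delta_W(\kappa)=0\}$, where
\begin{equation*}
 \Delta_W(\kappa)=\begin{cases}
  F(\mu,\kappa)&\text{if $d=0$,}\\
  \langle v_1,\;k(s,\alpha)F(s+\alpha,\kappa)\rangle&\text{if $d=1$,}\\
  \langle v_1\otimes v_2,\;k(s,s')F(s+s',\kappa)\rangle&\text{if $d=2$.}
 \end{cases}
\end{equation*}
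Here $v_1$ acts in the variable $s$ and $v_2$ in $s'$.
\end{thmC}

The formula includes all logarithmic cases. For real parameters it gives in particular the spectra of all self-adjoint extensions.

A \emph{root function} is a generalized eigenfunction. The root functions form a \emph{Riesz basis with parentheses} if the spectrum can be partitioned into finite sets whose Riesz projections $Q_n$ satisfy $f=\sum Q_nf$ and $\sum\|Q_nf\|^2\asymp\|f\|^2$ for all $f\in\cH$. In Section \ref{sec:Exp} we prove:

\begin{thmD}[Expansions]
Let $\mu,\nu\in\CC$ satisfy \eqref{N}.
\begin{enumerate}
 \item[\textup{(1)}] For every $W$ of dimension $d$, the root functions of $L_W$ form a Riesz basis with parentheses. In particular they are complete.
 \item[\textup{(2)}] Every such $L_W$ has a Riesz basis of root functions, and all but finitely many of its eigenvalues are algebraically simple, unless
 \begin{equation}
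  \mu-\nu\in i\RR\setminus\{0\},\qquad\text{or}\qquad\nu\in i\RR\setminus\{0\}\ \text{ and }\ \Re\mu<2.\label{eq:Osc}
 \end{equation}
 \item[\textup{(3)}] If \eqref{eq:Osc} holds, some such $L_W$ has no Schauder basis of root functions.
\end{enumerate}
\end{thmD}

If \eqref{eq:Osc} holds and $\Re\nu>0$, we also determine which $W$ are exceptional (Corollary \ref{cor:Exact}). If \eqref{eq:Osc} holds and $\Re\nu=0$, we obtain for an individual $W$ only one sufficient and one necessary condition (Theorem \ref{thm:Regular}).\\

The operator $\mathcal{D}_{\mu,\nu}$ was studied further in \cite{HKMMb} for odd $\nu$, in \cite{KM} under \eqref{IC}, and in \cite{HKM} for the parameters attached to Jordan algebras. The problem of removing \eqref{IC} is raised in \cite[Remark 2.2]{HKMMa}, where the case $\nu=\pm1$, $\mu>-1$ is settled. For real parameters Theorem B reduces, by the Mellin transform, to classical properties of continuous Hahn polynomials. Its proof uses Koelink's relation between these and the Jacobi polynomials \cite{Koe} (see also \cite{IW}), and the boundedness of Hankel transforms of complex order \cite{BDG}. That argument only reaches the boundary conditions satisfied by the $\Lambda_{2,j}^{\mu,\nu}$. For Theorem C we solve the connection problem between $\infty$ and $0$ for the decaying solutions with a free spectral parameter.

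The closest second order model for our results is the work of Derezi\'nski and Richard \cite{DR} on the closed realizations of the Bessel operator. Their exceptional parameters are the analogue of Theorem D~(3). Our description of the maximal domain follows the usual method for operators of Fuchs type \cite{Les}. The idea of estimating resolvents through the limit set of $W$ under dilations is due to Gil, Krainer and Mendoza \cite{GKM}, and Krainer \cite{Kra} applied it to completeness. Yurko \cite{Yur} proved completeness and equiconvergence theorems for higher order operators with a regular singularity on a finite interval. The comparison of Riesz projections by contour integrals is classical \cite[Chapter V, \S4]{Kat}.\\

Notation: $\NN_0$ is the set of non-negative integers and $\RR_+=(0,\infty)$. We write $(f,g)=\int_0^\infty fg\td x/x$ for the \emph{bilinear} form on $\cH$, and $\widehat g(s)=\int_0^\infty g(x)x^s\td x/x$ for the Mellin transform, continued meromorphically where possible. A \emph{root} is a root of $p$.

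\section{The closed realizations $L_W$}

Fix a smooth function $\chi$ on $\RR_+$ with $\chi=1$ on $(0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Since $p(\theta)$ annihilates $V$, we have $\chi xv\in\Dom L_{\max}$ for $v\in V$. Note that $\theta$ acts on $V$, with eigenvalues in the strip $|\Re s|<1$.

\begin{proposition}\label{prop:Domain}
Let $\mu,\nu\in\CC$, and give $\Dom L_{\max}$ the graph norm.
\begin{enumerate}
 \item[\textup{(1)}] For $g\in\Dom L_{\max}$ there is a unique $v=\bv(g)\in V$ with $g-\chi xv\in\Dom L_{\min}$. It depends continuously on $g$. It is determined by the condition that the Mellin transform of $\chi(g-xv)$ be holomorphic for $\Re s>-2$.
 \item[\textup{(2)}] There is a bilinear form $\omega$ on $V$, invariant under $e^{t\theta}$ ($t\in\RR$), such that $(Lf,g)-(f,Lg)=\omega(\bv f,\bv g)$ on $\Dom L_{\max}$.
 \item[\textup{(3)}] The inclusion $\Dom L_{\max}\to\cH$ is compact. For all $z\in\CC$ the operator $L_W-z$ is Fredholm of index $\dim W-d$.
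\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use the standard estimate $\|f\|_{H^4(I)}\leq C(\|f\|_{L^2(I)}+\|Mf\|_{L^2(I)})$ on intervals $I$ of length one. Here $M$ is a monic fourth order operator, and $C$ depends only on a bound for its coefficients.

On $[\frac12,\infty)$ we have $x^{-2}L=(\partial_x^2-1)^2+x^{-1}M_3$, where $M_3$ has order three and bounded coefficients. The function $f=(1-\chi)g$ satisfies $f\in x^{1/2}L^2(\mathrm dx)$ and $x^{-2}Lf\in x^{-3/2}L^2(\mathrm dx)$. Hence $f\in x^{1/2}H^4$. The inverse of $(\partial_x^2-1)^2$ is convolution with $\frac14(1+|x|)e^{-|x|}$, and it maps $L^2(\RR)$ to $H^4(\RR)$ with any weight $(1+x^2)^c$. Using this twice we get $f\in x^{-1/2}H^4$ and then $f\in x^{-3/2}H^4$. The last norm dominates the graph norm, so $f\in\Dom L_{\min}$.

On $(0,1]$ we have $x^2L=p(\theta-1)+x^2M_2$, where $M_2$ has order two in $\theta$ and bounded coefficients. The estimate in the variable $\log x$ gives $\theta^n(\chi g)\in\cH$ for $n\leq4$, and so $p(\theta-1)(\chi g)\in x^2\cH$. By the Paley--Wiener theorem, $p(s+1)\widehat{\chi g}(s)$ lies in the Hardy space $\mathbb H^2$ of the half-plane $\Re s>-2$. Since $\chi g\in\cH$, its transform has no pole in $\Re s\geq0$. Its poles in $\Re s>-2$ are thus among the points $-1-a$ with $|\Re a|<1$, and have order at most the multiplicity of the root $a$. The transform of $\chi x^{1+a}\log^nx$ has the single principal part $(-1)^nn!(s+1+a)^{-n-1}$. Hence there is exactly one $v\in V$ such that $f=\chi(g-xv)$ has a holomorphic transform in $\Re s>-2$. This $v$ depends continuously on $g$. It vanishes on $C_c^\infty(\RR_+)$, hence on $\Dom L_{\min}$, which gives the uniqueness.

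It remains to show $f\in\Dom L_{\min}$. We still have $p(s+1)\widehat f\in\mathbb H^2$. For $\eta>0$ define $f_\eta$ by
\begin{equation*}
 \widehat{f_\eta}(s)=\widehat f(s)\prod_{\Re a=1}\frac{s+1+a}{s+1+a+\eta},
\end{equation*}
where the roots $a$ are repeated according to multiplicity. Then $(s+3)^4\widehat{f_\eta}\in\mathbb H^2$. So $f_\eta$ is supported in $(0,1]$ and $\theta^nf_\eta\in x^2\cH$ for $n\leq4$, whence $f_\eta\in\Dom L_{\min}$. The product has modulus at most one for $\Re s\geq-2$. Dominated convergence on the lines $\Re s=-2$ and $\Re s=0$ shows that $f_\eta\to f$ in the graph norm as $\eta\to0$.

(2) The left hand side vanishes if $f$ or $g$ lies in $\Dom L_{\min}$, so it defines a form $\omega$ on $V$. Only the term $x^{-1}p(\theta)x^{-1}$ contributes:
\begin{equation*}
 \omega(v,v')=\int_0^\infty\big(\chi v'\cdot p(\theta)(\chi v)-\chi v\cdot p(\theta)(\chi v')\big)\frac{\mathrm dx}x.
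\end{equation*}
This is unchanged if an element of $C_c^\infty(\RR_+)$ is added to $\chi$. The substitution $x\mapsto e^tx$ gives the invariance.

(3) By the proof of (1), the unit ball of $\Dom L_{\max}$ is bounded in $H^4_{\mathrm{loc}}$, in $x^{-2}\cH$ near $\infty$, and in $x^\epsilon\cH$ near $0$ for some $\epsilon>0$. So it is relatively compact in $\cH$, and each $L_W-z$ has closed range and finite-dimensional kernel. As $L_{\max}$ is the transpose of $L_{\min}$, the operators $L_{\max}-z$ and $L_{\min}-z$ are Fredholm with opposite indices. These differ by $\dim V=2d$, and the index formula follows.
\end{proof}

In particular the spectrum of $L_W$ is $\CC$ if $\dim W\neq d$.

\section{The eigenfunctions $\Lambda_{2,j}^{\mu,\nu}(x)$ for complex parameters}\label{sec:Lambda}

In this section $\Re\alpha,\Re\beta>-1$. Put $g_j=x^{\alpha+1}\Lambda_{2,j}^{\mu,\nu}$. By \cite[Example 4.1, Theorem 4.6, Proposition 6.1]{HKMMa}, which do not use \eqref{IC}, we have $Lg_j=\kappa_j^2g_j$,
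\begin{equation*}
 g_0=\frac{2^{\nu/2}}{\Gamma(1+\frac\mu2)}x^{1+\frac\mu2}K_{\frac\nu2}(x),
\end{equation*}
and, for $j\geq1$,
\begin{equation}
 g_1=\theta g_0,\qquad\kappa_j\theta g_j=(j+1)(j+\mu+1)g_{j+1}-(j+\alpha)(j+\beta)g_{j-1}.\label{eq:Rec}
\end{equation}
Hence $g_j=q_j(\theta)g_0$ with polynomials $q_j$ determined by \eqref{eq:Rec}. We compare $g_j$ with
\begin{equation*}
 J_j(x)=x^{\alpha+1}(1+x^2)^{-1-\frac\mu2}P_j^{(\alpha,\beta)}(X),\qquad X=\frac{1-x^2}{1+x^2}.
\end{equation*}
Here $\theta$ acts on the Jacobi polynomial as $\frac12(\alpha-\beta)+\frac12(\mu+2)X-(1-X^2)\partial_X$. The recurrence and differentiation formulas \cite[(4.5.1), (4.5.7)]{Sze} then show that the $J_j$ also satisfy \eqref{eq:Rec}. So $J_j=q_j(\theta)J_0$. Analytic continuation of the orthogonality relations \cite[(4.3.3)]{Sze} gives
\begin{equation}
 (J_j,J_l)=\delta_{jl}h_j,\qquad h_j=\frac{\Gamma(j+\alpha+1)\Gamma(j+\beta+1)}{2\,j!\,\kappa_j\Gamma(j+\mu+1)}\sim\frac1{4j}.\label{eq:Orth}
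\end{equation}
We read $\kappa_0\Gamma(\mu+1)$ as $\Gamma(\mu+2)$, so that all $h_j$ are finite and non-zero.

\begin{lemma}\label{lem:Jacobi}
The functions $\sqrt{j+1}\,J_j$ form a Riesz basis of $\cH$.
\end{lemma}

\begin{proof}
They are complete by the Weierstrass theorem in the variable $X$. It suffices to prove the upper Riesz bound, because by \eqref{eq:Orth} it implies the lower one.

Put $x=\tan\frac\vartheta2$ and $N=j+1$, and let $u_j=(N/\sin\vartheta)^{1/2}J_j\in L^2(0,\pi)$. The reflection $\vartheta\mapsto\pi-\vartheta$ interchanges $\alpha$ and $\beta$, so we need only consider $0<\vartheta\leq\frac\pi2$, and only large $j$. There $u_j''+\frac14\kappa_j^2u_j=O(\vartheta^{-2})u_j$, see \cite[(4.24.2)]{Sze}. The series
\begin{equation*}
 P_j^{(\alpha,\beta)}(\cos\vartheta)=\frac{(\alpha+1)_j}{j!}\,{}_2F_1\big(-j,j+\mu+1;\alpha+1;\sin^2\tfrac\vartheta2\big)
\end{equation*}
gives $|u_j|\leq C(N\vartheta)^{\Re\alpha+1/2}$ for $\vartheta\leq1/N$, and $|u_j'(1/N)|\leq CN$. For $\vartheta\geq1/N$, variation of constants gives $u_j=\sum_\pm A_\pm(\vartheta)e^{\pm i\kappa_j\vartheta/2}$ with $|A_\pm'|\leq C(|A_+|+|A_-|)/(N\vartheta^2)$. By Gronwall's inequality the $A_\pm$ are uniformly bounded, and $A_\pm(\vartheta)=A_\pm(\frac\pi2)+O(1/N\vartheta)$. For small $\epsilon>0$ we obtain on $(0,\frac\pi2]$
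\begin{equation*}
 u_j(\vartheta)=\sum_\pm A_\pm(\tfrac\pi2)e^{\pm i\kappa_0\vartheta/2}e^{\pm ij\vartheta}+O\Big((N\vartheta)^{-\frac12}\min\big(N\vartheta,\tfrac1{N\vartheta}\big)^\epsilon\Big).
\end{equation*}
The main terms satisfy the upper bound by Parseval's identity. The error is the kernel of a bounded operator $\ell^2\to L^2$, by Schur's test with the weights $N^{-1/2}$ and $\vartheta^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We have
\begin{equation}
 \widehat{g_0}(s)=2^{s+\alpha-1}\frac{\Gamma(\frac{1+\alpha+s}2)\Gamma(\frac{1+\beta+s}2)}{\Gamma(1+\frac\mu2)},\qquad
 \widehat{J_0}(s)=\frac{\Gamma(\frac{1+\alpha+s}2)\Gamma(\frac{1+\beta-s}2)}{2\Gamma(1+\frac\mu2)}.\label{eq:Mellin0}
\end{equation}
Hence $\widehat{g_j}=m\widehat{J_j}$ for all $j$, where $m(s)=2^{s+\alpha}\Gamma(\frac{1+\beta+s}2)/\Gamma(\frac{1+\beta-s}2)$. By Stirling's formula $m$ and $1/m$ are bounded on $i\RR$. Now apply Lemma \ref{lem:Jacobi}.
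\end{proof}

Since $m(s)m(-s)=4^\alpha$, the functions $\phi_j=2^{-\alpha}h_j^{-1/2}g_j$ (principal square root) form a Riesz basis with $(\phi_j,\phi_l)=\delta_{jl}$. Let
\begin{equation*}
 W_0=V\cap\ker(\theta-\alpha)(\theta-\beta),\qquad L_0=L_{W_0},\qquad\rho_j=2j+2.
\end{equation*}
Note that $\dim W_0=d$.

\begin{proposition}\label{prop:L0}
The operator $L_0$ is diagonal in the basis $(\phi_j)$, with the distinct eigenvalues $\kappa_j^2$. If $d\geq1$, then
\begin{equation*}
 \bv(\phi_j)=\rho_j^{\frac12+\theta}\xi_j\neq0
\end{equation*}
for a sequence $(\xi_j)$ in $V$ which converges to some $\xi_\infty$.
\end{proposition}

\begin{proof}
The poles of \eqref{eq:Mellin0} show that $\bv(g_0)\in W_0$, that $\bv(g_0)\neq0$ if $d\geq1$, and that $\bv(g_j)=q_j(1+\theta)\bv(g_0)$. Induction with \eqref{eq:Rec} gives $q_j(1+s)=(1+s)_j/j!$ for $s=\alpha,\beta$. So these two polynomials agree modulo $(s-\alpha)(s-\beta)$, by continuity also when $\alpha=\beta$. Hence
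\begin{equation*}
 \bv(g_j)=\frac{(1+\theta)_j}{j!}\bv(g_0).
\end{equation*}
The operator $(1+\theta)_j$ is invertible on $V$, and $(j+1)^{-s}(1+s)_j/j!\to1/\Gamma(1+s)$ locally uniformly. Together with \eqref{eq:Orth} this proves the second assertion.

All $\phi_j$ lie in the domain of the closed operator $L_0$, so $L_0$ extends the diagonal operator. For $z\notin\{\kappa_j^2\}$ the operator $L_0-z$ is therefore onto. Having index zero it is injective, so the two operators coincide. Finally $\Re(\kappa_j+\kappa_l)>0$ for $j\neq l$, so the $\kappa_j^2$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $d=0$, then $L_{\max}=L_0$. Let $d\geq1$. An eigenfunction of $L_{\min}$ would be a multiple of some $\phi_j$ with boundary value zero, which is impossible. So $L_{\min}-z$ is injective for all $z$. Its transpose $L_{\max}-z$ is then onto, and has index $d$.
\end{proof}

Put $N(z)=\ker(L_{\max}-z)$. If $d\geq1$, the proof shows that $\bv$ is injective on $N(z)$. It also shows that $L_{\max}-z$ has, locally in $z$, a holomorphic right inverse $T(z)$. Then $1-T(z)(L_{\max}-z)$ projects onto $N(z)$, so $N(z)$ locally has a basis which is holomorphic in $z$.

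\section{The characteristic function $\Delta_W(\kappa)$}\label{sec:Char}

For $\alpha,\beta\in\CC$ and $\Re\kappa>-1$ define
\begin{align*}
 h(y)&=y^{1+\alpha}(1-y^2)^{\frac{\kappa-1}2}\,{}_2F_1\Big(\frac{1+\kappa+\mu}2,\frac{1+\kappa+\nu}2;1+\kappa;1-y^2\Big),\\
 \Psi_\kappa(x)&=\frac4{\Gamma(1+\kappa)}\int_0^1\frac xyK_\beta\Big(\frac xy\Big)h(y)\frac{\mathrm dy}y.
\end{align*}
The integral is holomorphic in $\alpha,\beta,\kappa$. We call the parameters \emph{generic} if no two of $\alpha,-\alpha,\beta,-\beta$ differ by an even integer. In that case $Lg=\kappa^2g$ has a fundamental system $\Phi_a=x^{1+a}(1+\cdots)$, indexed by the roots $a$, in which the second factor is a power series in $x^2$.

\begin{lemma}[Connection coefficients]\label{lem:Conn}
\begin{enumerate}
 \item[\textup{(1)}] We have $L\Psi_\kappa=\kappa^2\Psi_\kappa$, and
 \begin{equation*}
  \Psi_\kappa(x)\sim\frac{2^{1-\kappa/2}\pi}{\Gamma(1+\frac\kappa2)}\,x^{-\kappa/2}e^{-x}\qquad(x\to\infty).
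 \end{equation*}
 \item[\textup{(2)}] For generic parameters $\Psi_\kappa=\sum_ac_a(\kappa)\Phi_a$, where
 \begin{equation*}
  c_a(\kappa)=\frac{C_a}{\Gamma(\frac{1+\kappa-a+a'}2)\Gamma(\frac{1+\kappa-a-a'}2)},\qquad C_a=2^{-a}\prod_{b\neq a}\Gamma\Big(\frac{b-a}2\Big).
 \end{equation*}
 Here $\pm a'$ are the roots other than $\pm a$, and $b$ runs over the roots other than $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For large $\Re s$ the equation $Lg=\kappa^2g$ transforms into
\begin{equation}
 p(s-1)\widehat g(s-2)+\widehat g(s+2)=(2s^2+\kappa^2+1-\alpha^2-\beta^2)\widehat g(s).\label{eq:Diff}
\end{equation}
The function $h$ solves
\begin{equation*}
 y^{-1}(\theta_y^2-\alpha^2)y^{-1}h+y(\theta_y^2-\beta^2)yh=(2\theta_y^2+\kappa^2+1-\alpha^2-\beta^2)h,
\end{equation*}
since in the variable $y^2$ this is Riemann's equation with exponents $\frac{1\pm\alpha}2$ at $0$, $\frac{-1\pm\kappa}2$ at $1$ and $\frac{1\pm\beta}2$ at $\infty$. For $\Re\kappa>5$ the extension of $h$ by zero is $C^2$, and so
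\begin{multline*}
 ((s-1)^2-\alpha^2)\widehat h(s-2)+((s+1)^2-\beta^2)\widehat h(s+2)\\
 =(2s^2+\kappa^2+1-\alpha^2-\beta^2)\widehat h(s).
\end{multline*}
It follows that
\begin{equation}
 \widehat{\Psi_\kappa}(s)=\frac{2^{s+1}}{\Gamma(1+\kappa)}\Gamma\Big(\frac{s+1+\beta}2\Big)\Gamma\Big(\frac{s+1-\beta}2\Big)\widehat h(s)\label{eq:PsiHat}
\end{equation}
satisfies \eqref{eq:Diff}. This proves the differential equation for $\Re\kappa>5$, and by continuation for $\Re\kappa>-1$. The asymptotic formula follows from $K_\beta(x)\sim\sqrt{\pi/(2x)}\,e^{-x}$, Watson's lemma at $y=1$ and the duplication formula.

(2) The coefficient $c_a(\kappa)$ is the residue of \eqref{eq:PsiHat} at $s=-1-a$. By Gauss's connection formula, the coefficient of $y^{1\pm\alpha}$ in the expansion of $h$ at $0$ is
\begin{equation*}
 \frac{\Gamma(1+\kappa)\Gamma(\mp\alpha)}{\Gamma(\frac{1+\kappa\mp\alpha+\beta}2)\Gamma(\frac{1+\kappa\mp\alpha-\beta}2)}.
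\end{equation*}
This gives $c_{\pm\alpha}$. To obtain $c_{\pm\beta}$ we show that $\Psi_\kappa$ is symmetric in $\alpha$ and $\beta$. By analyticity we may assume $d=2$ and $0<\kappa<1$. Then all solutions are square integrable at $0$, so $\Psi_\kappa,\Psi_{-\kappa}$ is a basis of $N(\kappa^2)$ by Theorem A. Hence $\Psi_\kappa$ is the only element of $N(\kappa^2)$ with the asymptotic behavior in (1). This characterization is symmetric in $\alpha$ and $\beta$.
\end{proof}

\begin{lemma}\label{lem:Radical}
Let the parameters be generic and $0<\kappa<1$. The vectors $c(\pm\kappa)=\sum_ac_a(\pm\kappa)x^a$ lie in the radical of the alternating form on $\ker p(\theta)$ given by $(x^a,x^b)\mapsto k(a,b)F(a+b,\kappa)$.
\end{lemma}

\begin{proof}
We claim that for distinct roots $a,b$
\begin{multline}
 c_a(\kappa)c_b(-\kappa)-c_b(\kappa)c_a(-\kappa)\\
 =\frac2\pi\sin\frac{\pi\kappa}2\cdot C_aC_b\sin\frac{\pi(a-b)}2\,F(-a-b,\kappa).\label{eq:Minor}
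\end{multline}
By symmetry it suffices to take $a=-\alpha$, and $b=-\beta$ or $b=\alpha$. By the reflection formula the left hand side divided by $C_aC_b$ equals, respectively,
\begin{gather*}
 \frac{F(\mu,\kappa)}\pi\Big(\cos\frac{\pi(\kappa+\nu)}2-\cos\frac{\pi(\kappa-\nu)}2\Big),\\
 \frac1{\pi^2}\Big(\cos\frac{\pi(\kappa+\mu)}2\cos\frac{\pi(\kappa+\nu)}2-\cos\frac{\pi(\kappa-\mu)}2\cos\frac{\pi(\kappa-\nu)}2\Big).
\end{gather*}
These are $-\frac2\pi F(\mu,\kappa)\sin\frac{\pi\kappa}2\sin\frac{\pi\nu}2$ and $-\pi^{-2}\sin\pi\kappa\sin\pi\alpha$. As $F(0,\kappa)=\frac1\pi\cos\frac{\pi\kappa}2$, the claim follows.

For any ordering $a_1,\ldots,a_4$ of the roots, the reflection formula also gives
\begin{align*}
 &C_{a_3}C_{a_4}\sin\frac{\pi(a_3-a_4)}2\prod_{l<n}(a_n-a_l)\\
 &\qquad=32\pi\,2^{a_1+a_2}(a_2-a_1)\prod_{l\leq2<n}\Gamma\Big(1+\frac{a_l-a_n}2\Big)=64\,k(a_1,a_2).
\end{align*}
The Wronskian of $x^{a_1},\ldots,x^{a_4}$ at $x=1$ is $\prod_{l<n}(a_n-a_l)$, and $-a_3-a_4=a_1+a_2$. By \eqref{eq:Minor}, the Wronskian of $x^{a_1},x^{a_2},c(\kappa),c(-\kappa)$ at $x=1$ is therefore
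\begin{equation*}
 \frac{128}\pi\sin\frac{\pi\kappa}2\cdot k(a_1,a_2)F(a_1+a_2,\kappa).
\end{equation*}
So the form is a multiple of the Wronskian with $c(\kappa),c(-\kappa)$ as its last two arguments.
\end{proof}

For $d=0$, Theorems C and D follow from Proposition \ref{prop:L0}. \emph{From now on we assume \eqref{N}, $d\geq1$ and $\dim W=d$.} If $d=2$, then $\gamma$ is holomorphic and zero-free in $|\Re s|<1$. If $d=1$, then $\Re\alpha\geq1$ and the same holds for
\begin{equation*}
 k(s,\alpha)=\pi\gamma(\alpha)2^s\frac{\Gamma(1+\frac{s+\alpha}2)\Gamma(1+\frac{s+\beta}2)\Gamma(1+\frac{s-\beta}2)}{\Gamma(\frac{\alpha-s}2)}.
\end{equation*}
We define a linear form $\ell$ and an endomorphism $\Theta$ of $\bigwedge^dV$ by
\begin{align*}
 \ell(v)&=\langle v,k(\cdot,\alpha)\rangle,&\Theta v&=(\theta+\alpha)v&&(d=1),\\
 \ell(v\wedge v')&=\langle v\otimes v',k\rangle,&\Theta(v\wedge v')&=\theta v\wedge v'+v\wedge\theta v'&&(d=2).
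\end{align*}
Put $B_\kappa=\ell\circ F(\Theta,\kappa)$ and $w=v_1\wedge\cdots\wedge v_d$. Then $\Delta_W(\kappa)=B_\kappa(w)$. If $d=1$, the radical of $B_\kappa$ means its kernel.

\begin{theorem}\label{thm:Radical}
For every $\kappa\in\CC$ the radical of $B_\kappa$ is $\bv N(\kappa^2)$.
\end{theorem}

\begin{proof}
We first show that $\bv N(\kappa^2)$ lies in the radical. Since $N(z)$ has local holomorphic bases, we may assume $0<\kappa<1$. Let
\begin{equation*}
 g=\Psi_{\pm\kappa}\quad(d=2),\qquad g=c_{-\alpha}(-\kappa)\Psi_\kappa-c_{-\alpha}(\kappa)\Psi_{-\kappa}\quad(d=1).
\end{equation*}
For $d=1$ we have $\Re\mu,\Re\nu>0$ and $C_{-\alpha}=2^\alpha\Gamma(\alpha)\Gamma(\frac\mu2)\Gamma(\frac\nu2)$. So $c_{-\alpha}(\pm\kappa)$ is non-zero and continuous in the parameters, generic or not. By Theorem A it suffices to show that $g\in\cH$ and that $\bv g$ lies in the radical.

For generic parameters this follows from Lemmas \ref{lem:Conn} and \ref{lem:Radical}. Indeed, for $d=2$ we have $\bv g=c(\pm\kappa)$. For $d=1$ the solution $\Phi_{-\alpha}$ does not occur in $g$. The coefficient vector of $g$ is then $\bv g$ plus a multiple of $x^\alpha$, and we pair it with $x^\alpha$.

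Now approximate the given parameters by generic ones with the same $d$. By \eqref{eq:PsiHat} and \eqref{eq:Diff}, $\widehat g(s)$ is jointly continuous in $s$ and the parameters away from the points $s\in-1-a-2\NN_0$. Let $p_0(s)=\prod_{|\Re a|<1}(s-a)$. For generic parameters $p_0(s+1)\widehat g(s)$ is holomorphic in $\Re s>-2$. By Cauchy's formula this persists in the limit. The principal parts of $\widehat g$ correspond to the terms in the expansion of $g$ at the regular singular point $0$. Hence $g\in\cH$, and
\begin{equation*}
 \langle\bv g,f\rangle=\frac1{2\pi i}\oint\widehat g(s)f(-1-s)\td s,
\end{equation*}
where the contour is fixed and encloses the poles in $-2<\Re s<0$. This expression is continuous in the parameters. Likewise, if $d=2$, every $v\in V$ is given by $\langle v,f\rangle=\oint fq\,p^{-1}\td s$ for a polynomial $q$, which we keep fixed while the parameters vary. So the identities $B_\kappa(\bv g)=0$, respectively $B_\kappa(\bv g\wedge v)=0$, pass to the limit.

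As $\bv N(\kappa^2)$ has dimension $d$, it remains to prove $B_\kappa\neq0$. We may assume $\Re\kappa\geq0$. Then the zeros of $m\mapsto F(m,\kappa)$ in $\Re m>-1$ are simple and congruent to each other modulo $2\ZZ$. Suppose $B_\kappa=0$. If $d=1$, then $F(\cdot,\kappa)$ vanishes at $\alpha\pm\beta$, to second order if $\beta=0$. This is impossible since $|\Re\beta|<1$. If $d=2$, we use
\begin{equation*}
 B_\kappa(x^a\wedge x^b)=k(a,b)F(a+b,\kappa),\qquad B_\kappa(x^a\wedge x^a\log x)=\tfrac\pi2\gamma(a)^2F(2a,\kappa)
\end{equation*}
for distinct and multiple roots respectively. They show that $F(\cdot,\kappa)$ vanishes at $0$, $\mu$ and $\nu$. Since $0\leq\Re\nu\leq\Re\mu<2$, we get $\mu=\nu=0$. But then $B_\kappa(1\wedge\log^2x)=\pi\,\partial_mF(0,\kappa)\neq0$.
\end{proof}

Thus $\Delta_W(\kappa)\neq0$ if and only if $V=W\oplus\bv N(\kappa^2)$. In that case the projection $\Pi_\kappa$ onto $\bv N(\kappa^2)$ along $W$ is given, for $d=1$ and $d=2$ respectively, by
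\begin{equation}
 v-\Pi_\kappa v=\frac{B_\kappa(v)v_1}{\Delta_W(\kappa)},\qquad
 v-\Pi_\kappa v=\frac{B_\kappa(v\wedge v_2)v_1+B_\kappa(v_1\wedge v)v_2}{\Delta_W(\kappa)}.\label{eq:Cramer}
\end{equation}

\begin{corollary}\label{cor:Spec}
The spectrum of $L_W$ is $\{\kappa^2:\Delta_W(\kappa)=0\}$. If $\kappa_*\neq0$ is a simple zero of $\Delta_W$, then $\kappa_*^2$ is an algebraically simple eigenvalue.
\end{corollary}

\begin{proof}
The first assertion holds because $L_W-z$ has index zero. Near $\kappa_*^2$ choose $U(z):V\to N(z)$ holomorphic, with $U(z)\bv=1$ on $N(z)$. For $z=\kappa^2$ we have
\begin{equation*}
 (L_W-z)^{-1}=T(z)-U(z)\Pi_\kappa\bv T(z).
\end{equation*}
We may take $v_1\in\bv N(\kappa_*^2)$. Then \eqref{eq:Cramer} shows that $\Pi_\kappa$ has a simple pole at $\kappa_*$ with residue of rank one. Hence the Riesz projection has rank one.
\end{proof}

\begin{example}
(1) Let $d=2$ and $W=\operatorname{span}\{x^a,x^b\}$ with distinct roots $a,b$. The eigenvalues are $(2j+1+a+b)^2$, $j\in\NN_0$. For $b=-a$ they are the odd squares, whatever $\mu$ and $\nu$ are.

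(2) Let $\mu=\nu\geq1$; this includes the parameters of the groups $O(n,n)$, $n\geq4$. Then $V=\operatorname{span}\{1,\log x\}$, and the extension of \cite{HKMMa} belongs to $W=\CC1$. Every other line is $W=\CC(\log x+c)$. With $\psi=\Gamma'/\Gamma$, its eigenvalues $\kappa^2$ are given by
\begin{equation*}
 \psi\big(\tfrac{1+\mu+\kappa}2\big)+\psi\big(\tfrac{1+\mu-\kappa}2\big)=2c+2\log2+2\psi(1)+\psi\big(\tfrac\mu2\big)+\psi\big(1+\tfrac\mu2\big).
\end{equation*}
\end{example}

\section{Asymptotics and resolvent estimates}\label{sec:Asymp}

For $w'\in\bigwedge^dV$ define the exponential polynomial
\begin{equation*}
 E_{w'}(t)=\ell(e^{-t\Theta}w'),\qquad t\in\CC.
\end{equation*}
The next lemma is the reason why no boundary condition is degenerate.

\begin{lemma}\label{lem:Nondeg}
If $w'\neq0$ is decomposable, then $E_{w'}\not\equiv0$.
\end{lemma}

\begin{proof}
For $d=1$ this holds because $k(s,\alpha)$ has no zero in the strip. Let $d=2$. For $v\in V$ put $\tilde v(t)=\langle v,\gamma(s)e^{-ts}\rangle$. This is a sum of polynomials times $e^{-at}$, and $v\mapsto\tilde v$ is injective. Distinct roots $a$ give distinct numbers $e^{-i\pi a}$, since $|\Re a|<1$. Hence $\tilde v$ can vanish on a progression $t_0+i\pi\ZZ$ only if $v=0$.

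For $w'=u\wedge v$ we have
\begin{equation*}
 2iE_{w'}(t)=\tilde u(t+\tfrac{i\pi}2)\tilde v(t-\tfrac{i\pi}2)-\tilde u(t-\tfrac{i\pi}2)\tilde v(t+\tfrac{i\pi}2).
\end{equation*}
If this vanishes identically, then $\tilde v/\tilde u$ has period $i\pi$. Choose $t_0$ such that $\tilde u$ has no zero on $t_0+i\pi\ZZ$, and let $c=\tilde v(t_0)/\tilde u(t_0)$. Then $\tilde v-c\tilde u$ vanishes on this progression. So $v=cu$ and $w'=0$.
\end{proof}

Fix a Hermitian norm on $V$. Let $\Omega(W)$ be the set of limit points of
\begin{equation*}
 w_t=e^{-t\Theta}w/\|e^{-t\Theta}w\|\qquad\text{as }t\to+\infty.
\end{equation*}
It is non-empty and consists of decomposable unit vectors. It is invariant under $w'\mapsto w'_t$ ($t\in\RR$), and this operation translates $E_{w'}$ by $t$, up to a positive factor.

Let $\Sigma=\{\kappa:|\kappa|\geq R,\ |\arg\kappa|\leq\frac{3\pi}4\}$ with $R$ large. The reflection formula and Stirling's formula give
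\begin{equation}
 F(m,\kappa)=\frac1\pi\cos\frac{\pi(\kappa-m)}2\,\big(1+O(|\kappa|^{-1})\big)\Big(\frac\kappa2\Big)^{-m}\qquad(\kappa\in\Sigma),\label{eq:Stirling}
\end{equation}
locally uniformly in $m$. By Cauchy's formula we may substitute $\Theta$ for $m$. This proves:

\begin{lemma}\label{lem:Asymp}
Let $t_n\to\infty$ and $w_{t_n}\to w'$, and put $M_n=\frac1{2\pi}\|e^{-t_n\Theta}w\|$. Then, uniformly for $\kappa=2e^{t_n+\tau}$ with $|\Re\tau|\leq1$ and $|\Im\tau|\leq\frac{3\pi}4$,
\begin{equation*}
 \frac{\Delta_W(\kappa)}{M_n}=e^{\frac{i\pi\kappa}2}E_{w'}\big(\tau+\tfrac{i\pi}2\big)+e^{-\frac{i\pi\kappa}2}E_{w'}\big(\tau-\tfrac{i\pi}2\big)+o\big(e^{\frac\pi2|\Im\kappa|}\big).
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Theorem C]
Take $w'\in\Omega(W)$. By Lemma \ref{lem:Nondeg} there is a $\tau$ as above with $\Im\tau>0$ and $E_{w'}(\tau-\frac{i\pi}2)\neq0$. Lemma \ref{lem:Asymp} then shows $\Delta_W\not\equiv0$. Now use Corollary \ref{cor:Spec} and Proposition \ref{prop:Domain}~(3).
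\end{proof}

Next we compare $R_W=(L_W-\kappa^2)^{-1}$ with $R_0=(L_0-\kappa^2)^{-1}$, for $\kappa\in\Sigma$ such that both exist. With $r=|\kappa|$ put
\begin{equation*}
 \delta(\kappa)=\frac{|\Delta_W(\kappa)|\,e^{-\frac\pi2|\Im\kappa|}}{\|r^{-\Theta}w\|},\qquad y_f(\kappa)=r^{\frac12-\theta}\bv(R_0f)\quad(f\in\cH).
\end{equation*}
In the situation of Lemma \ref{lem:Asymp} the denominator of $\delta$ is comparable to $M_n$.

\begin{lemma}\label{lem:Krein}
\begin{enumerate}
 \item[\textup{(1)}] We have $\|r^{-\theta}\Pi_\kappa r^\theta\|\leq C/\delta(\kappa)$ and
 \begin{equation*}
  r\,\big((R_W-R_0)f,g\big)=\omega\big(r^{-\theta}\Pi_\kappa r^\theta\,y_f(\kappa),\,y_g(\kappa)\big).
 \end{equation*}
 \item[\textup{(2)}] Let $f_j=(f,\phi_j)$. If $|\kappa-\kappa_j|\geq c>0$ for all $j$, then
 \begin{equation*}
  y_f(\kappa)=\frac r{2\kappa}\sum_j\frac{f_j\xi_j}{\kappa_j-\kappa}+\sum_jf_j\epsilon_j(\kappa),\qquad
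  \|\epsilon_j(\kappa)\|\leq\frac{C_c}{\sqrt{r\rho_j}}\min\Big(\frac r{\rho_j},\frac{\rho_j}r\Big)^\epsilon,
 \end{equation*}
 with a fixed $\epsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:Stirling} we have $\|B_\kappa\circ r^\Theta\|\leq Ce^{\frac\pi2|\Im\kappa|}$. The bound follows from \eqref{eq:Cramer}, applied to a basis of $W$ whose image under $r^{-\theta}$ is orthonormal. The function $u=(R_W-R_0)f$ lies in $N(\kappa^2)$, and $\bv u=-\Pi_\kappa\bv R_0f$. By Proposition \ref{prop:Domain}~(2),
\begin{equation*}
 (u,g)=\big(u,(L-\kappa^2)R_0g\big)=\omega(\Pi_\kappa\bv R_0f,\bv R_0g).
\end{equation*}
Now use the invariance of $\omega$ under $r^{-\theta}$.

(2) By Proposition \ref{prop:L0} and the continuity of $\bv$,
\begin{equation*}
 y_f(\kappa)=\sum_j\frac{f_j}{\kappa_j-\kappa}\cdot\frac{r(\rho_j/r)^{\frac12+\theta}}{\kappa_j+\kappa}\,\xi_j.
\end{equation*}
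On $\Sigma$ we have $|\kappa_j+\kappa|\asymp r+\rho_j$. If $\frac12\leq\rho_j/r\leq2$, the second fraction equals $\frac r{2\kappa}+O(|\kappa_j-\kappa|/r)$, so $\epsilon_j=O(1/r)$. For all other $j$ we have $|\kappa_j-\kappa|\asymp r+\rho_j$. Moreover $\|t^\theta\|\leq C\max(t,1/t)^{1-\epsilon}$ for all $t>0$ and some $\epsilon\in(0,\frac12]$. Hence for these $j$ the $j$-th coefficient and $1/(\kappa_j-\kappa)$ each satisfy the asserted bound.
\end{proof}

Call a countable union $\cC\subset\Sigma$ of circular arcs \emph{admissible} if
\begin{enumerate}
 \item[(a)] the part of $\cC$ in any disc of radius $\rho$ has length at most $C\rho$;
 \item[(b)] $\cC$ has positive distance from $\{\kappa_j:j\in\NN_0\}$;
 \item[(c)] $\inf_{\cC}\delta>0$.
\end{enumerate}

\begin{proposition}\label{prop:Main}
If $\cC$ is admissible, then for all $f,g\in\cH$
\begin{equation*}
 \int_{\cC}\big|\big((R_W-R_0)f,g\big)\big|\,|\kappa\td\kappa|\leq C\|f\|\|g\|.
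\end{equation*}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Krein}~(1) it suffices to show $\int_{\cC}\|y_f\|^2|\mathrm d\kappa|\leq C\sum|f_j|^2$. We treat the two sums in Lemma \ref{lem:Krein}~(2) separately. The second satisfies this bound by (a) and Schur's test with the weights $r^{-1/2}$ and $\rho_j^{-1/2}$.

For the first, put $\zeta=\kappa-\kappa_0$. The functions $(1-e^{\pm i\pi\zeta})/(2j-\zeta)$ are orthogonal and of equal norm in the Hardy space of $\pm\Im\zeta>0$. By (b), $|1-e^{\pm i\pi\zeta}|$ is bounded below on the part of $\cC$ in this half-plane. By Carleson's theorem \cite[Chapter II, Theorem 3.9]{Gar}, the Hardy space embeds boundedly into $L^2$ of any measure which gives mass $O(\rho)$ to discs of radius $\rho$. By (a), arc length on $\cC$ is such a measure.
\end{proof}

\section{Expansions in root functions}\label{sec:Exp}

We use the following standard fact. Let $Q_n$ be bounded projections with $Q_nQ_l=0$ for $n\neq l$, whose ranges span a dense subspace, and suppose
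\begin{equation}
 \sum_n|(Q_nf,g)|\leq C\|f\|\|g\|\qquad(f,g\in\cH).\label{eq:Uncond}
\end{equation}
Then all finite sums $\sum\pm Q_n$ are uniformly bounded. Hence $f=\sum Q_nf$, and averaging over the signs gives $\sum\|Q_nf\|^2\asymp\|f\|^2$.

\begin{proof}[Proof of Theorem D~(1)]
Choose $t_n$ with $t_{n+1}\geq t_n+1$ and $w_{t_n}\to w'$. By Lemma \ref{lem:Nondeg}, after adding a constant to all $t_n$ we may assume that $E_{w'}$ has no zero on the segment $[-\frac{i\pi}2,\frac{i\pi}2]$. The zeros of
\begin{equation}
 \zeta\mapsto e^{\frac{i\pi\zeta}2}E_{w'}(\tfrac{i\pi}2)+e^{-\frac{i\pi\zeta}2}E_{w'}(-\tfrac{i\pi}2)\label{eq:Sine}
\end{equation}
are then simple and form a progression $\zeta_*+2\ZZ$. Choose real numbers $r_n=2e^{t_n}+O(1)$ in one class modulo $2\ZZ$, different from the classes of $\Re\zeta_*$ and $\Re\kappa_0$. Let $\cC$ be the union of the semicircles $|\kappa|=r_n$, $\Re\kappa\geq0$, for $n\geq n_0$.

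For large $n_0$ this set is admissible. Condition (a) holds since the radii grow at least geometrically, and (b) holds since $|\kappa_j|=\Re\kappa_j+o(1)$. For (c) we use Lemma \ref{lem:Asymp}. Where $|\Im\kappa|$ exceeds a large constant, one exponential dominates and its coefficient is bounded away from zero. Where $|\Im\kappa|$ is bounded, we have $\tau\to0$ and $\Re\kappa=r_n+o(1)$, so $\kappa$ stays away from the zeros of \eqref{eq:Sine}.

The map $\kappa\mapsto\kappa^2$ takes the $n$-th semicircle onto the circle $|z|=r_n^2$. Let $S_n$ and $S_n^0$ be the Riesz projections of $L_W$ and $L_0$ for the interior of this circle. Proposition \ref{prop:Main} gives
\begin{equation*}
 \sum_{n\geq n_0}\big|\big((S_n-S_n^0)f,g\big)\big|\leq C\|f\|\|g\|.
\end{equation*}
Since $S_n^0\to1$ strongly, $S_n\to1$ weakly. So the root functions of $L_W$ are complete. The differences of the $S_n^0$ satisfy \eqref{eq:Uncond} by Theorem B. Hence so do $Q_{n_0}=S_{n_0}$ and $Q_n=S_n-S_{n-1}$ ($n>n_0$).
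\end{proof}

Call $W$ \emph{regular} if, for every $w'\in\Omega(W)$, the function $E_{w'}$ has no zeros on the lines $\Im t=\pm\frac\pi2$ and only simple zeros between them.

\begin{theorem}\label{thm:Regular}
\begin{enumerate}
 \item[\textup{(1)}] If $W$ is regular, then all but finitely many eigenvalues of $L_W$ are algebraically simple, and $L_W$ has a Riesz basis of root functions.
 \item[\textup{(2)}] Suppose that for some $w'\in\Omega(W)$ and $t\in\RR$ exactly one of the numbers $E_{w'}(t\pm\frac{i\pi}2)$ vanishes. Then $L_W$ has no Schauder basis of root functions.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $\sigma(\kappa)=1+|\Im\kappa|$. Let $\kappa^{(n)}\to\infty$ with $\Re\kappa^{(n)}\geq0$, and let $t_n=\log|\kappa^{(n)}/2|$. Write $\kappa=\kappa^{(n)}+\sigma(\kappa^{(n)})\zeta$ with $|\zeta|\leq\frac12$. After passing to a subsequence, $w_{t_n}\to w'$, and Lemma \ref{lem:Asymp} gives one of the following uniform limits.
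\begin{itemize}
 \item If $\Im\kappa^{(n)}$ is bounded, then $\Delta_W(\kappa)/M_n\to A_+e^{ic\zeta}+A_-e^{-ic\zeta}$, where $c>0$ and $A_\pm\neq0$.
 \item If $\Im\kappa^{(n)}\to\pm\infty$ and $\arg\kappa^{(n)}\to\vartheta$, then
 \begin{equation*}
  e^{\pm\frac{i\pi\kappa}2}\Delta_W(\kappa)/M_n\to E_{w'}\big(\log(e^{i\vartheta}+\zeta|\sin\vartheta|)\mp\tfrac{i\pi}2\big).
 \end{equation*}
\end{itemize}
In both cases the modulus of the left hand side is comparable to $\delta(\kappa)$. By regularity the limit has only simple zeros, and in the second case it has none if $\vartheta=0$.

Arguing by contradiction with Hurwitz's theorem, we obtain the following for every sufficiently small $\eta>0$. Each zero $\kappa_*$ of $\Delta_W$ with $\Re\kappa_*\geq0$ and large modulus has these properties, with constants $c,C>0$ independent of $\kappa_*$:
\begin{enumerate}
 \item[(i)] it is simple, and is the only zero with $|\kappa-\kappa_*|<10\eta\sigma(\kappa_*)$;
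 \item[(ii)] $\delta(\kappa)\geq c$ for $\eta\sigma(\kappa_*)\leq|\kappa-\kappa_*|\leq3\eta\sigma(\kappa_*)$;
 \item[(iii)] $|\Im\kappa_*|\leq C$ or $|\Im\kappa_*|\geq c|\kappa_*|$.
\end{enumerate}
By (i) and Corollary \ref{cor:Spec} the large eigenvalues are algebraically simple.

Since $\Im\kappa_j$ is constant, for small $\eta$ the disc in (i) contains at most one $\kappa_j$. So one of the circles around $\kappa_*$ of radius $\eta\sigma(\kappa_*)$ or $3\eta\sigma(\kappa_*)$ has distance at least $\eta$ from all $\kappa_j$. Let $\cC$ be the union of the circles so chosen. By (i) they bound disjoint discs. The circles of the first kind in (iii) have bounded radii and separated centers in a horizontal strip. Those of the second kind have radii comparable to $|\kappa_*|$, and boundedly many of them meet each dyadic annulus. Hence (a) holds, and by (ii) $\cC$ is admissible.

The Riesz projections of $L_0$ for the images of these discs under $\kappa\mapsto\kappa^2$ satisfy \eqref{eq:Uncond}. By Proposition \ref{prop:Main} so do those of $L_W$, which have rank one. Only finitely many eigenvalues remain, and the root functions are complete by Theorem D~(1). This proves the assertion.

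(2) We translate $E_{w'}$ by a real number close to, but different from, $t$. This gives $w'\in\Omega(W)$ for which both $E_{w'}(\pm\frac{i\pi}2)$ are non-zero and one is as small as we wish compared with the other. The zeros $\zeta_*+2\ZZ$ of \eqref{eq:Sine} then have $Y=|\Im(\zeta_*-\kappa_0)|$ as large as we wish. Fix such a $w'$ with $Y\geq1$, and let $w_{t_n}\to w'$.

By Lemma \ref{lem:Asymp} and Hurwitz's theorem, $\Delta_W$ has simple zeros
\begin{equation*}
 \kappa^{(n)}=2\lfloor e^{t_n}\rfloor+\zeta_*+o(1),
\end{equation*}
and $\delta$ is bounded below on the circles $|\kappa-\kappa^{(n)}|=\frac12$. Let $Q_n$ be the corresponding Riesz projections, which have rank one. The resolvent $R_0$ is holomorphic inside these circles. Taking residues in Lemma \ref{lem:Krein}~(1), with $r$ frozen at $|\kappa^{(n)}|$, we find
\begin{equation*}
 (Q_nf,g)=\omega\big(Z_ny_f(\kappa^{(n)}),y_g(\kappa^{(n)})\big)
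\end{equation*}
with a bounded sequence of endomorphisms $Z_n$ of $V$. In Lemma \ref{lem:Krein}~(2) we have $\sum_j\|\epsilon_j\|^2=O(1/r)$ and $\xi_j\to\xi_\infty$. Hence, uniformly for $\|f\|\leq1$,
\begin{equation*}
 y_f(\kappa^{(n)})=\tfrac12(f,u_n)\xi_\infty+o(1),\qquad u_n=\sum_j\frac{\phi_j}{\kappa_j-\kappa^{(n)}},
\end{equation*}
and the $u_n$ are bounded in $\cH$. So for suitable scalars $c_n$ the operator $Q_n-c_n(\cdot,u_n)u_n$ tends to zero in norm. It has rank at most two, so its trace $1-c_n(u_n,u_n)$ tends to zero as well. On the other hand
\begin{equation*}
 (u_n,u_n)\to\sum_{j\in\ZZ}\frac1{(2j+\kappa_0-\zeta_*)^2}=\frac{\pi^2}{4\sin^2\frac{\pi(\kappa_0-\zeta_*)}2},\qquad\liminf_n\|u_n\|^2\geq\frac cY.
\end{equation*}
Therefore $\liminf\|Q_n\|\geq c'e^{\pi Y}/Y$, with $c'>0$ independent of $Y$. Thus the Riesz projections of the algebraically simple eigenvalues are not uniformly bounded. But they would be coordinate projections of any Schauder basis of root functions, and these are uniformly bounded.
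\end{proof}

By the Jordan decomposition, every $w'\in\Omega(W)$ is a sum of eigenvectors of $\Theta$ whose eigenvalues have the same real part. The eigenvalues of $\Theta$ are $\mu,\nu$ if $d=1$, and $0,\pm\mu,\pm\nu$ if $d=2$.

\begin{proof}[Proof of Theorem D~(2) and (3)]
Under \eqref{N}, condition \eqref{eq:Osc} says that two distinct roots in the strip $|\Re s|<1$ have the same real part.

Suppose \eqref{eq:Osc} fails. A difference of two eigenvalues of $\Theta$ is once or twice a difference of roots in the strip. So distinct eigenvalues have distinct real parts, and each $w'\in\Omega(W)$ is an eigenvector. Then $E_{w'}(t)=\ell(w')e^{-mt}$ has no zeros by Lemma \ref{lem:Nondeg}. Hence every $W$ is regular, and (2) follows from Theorem \ref{thm:Regular}~(1).

Now let $a\neq b$ be roots in the strip with $a-b\in i\RR$, and put $v=x^a+x^b$. If $d=1$, let $u=v$. If $d=2$ and there is a root $c\notin\{a,b\}$, let $u=v\wedge x^c$. In the remaining case $a$ and $b=-a$ are double roots, and we let $u=v\wedge v\log x$. In each case $u$ is a sum of two or three eigenvectors of $\Theta$. Their eigenvalues form a progression with difference $b-a$, and the first and last eigenvectors are decomposable. By Lemma \ref{lem:Nondeg},
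\begin{equation*}
 E_u(t)=e^{-mt}q\big(e^{(a-b)t}\big)
\end{equation*}
for some $m$ and a non-constant polynomial $q$ with $q(0)\neq0$. So $E_u$ has zeros, and they lie on at most two horizontal lines. Let $t_0$ be a zero with least imaginary part. The decomposable vector $w=e^{-(t_0-i\pi/2)\Theta}u$ defines a subspace $W$, and $E_w(\frac{i\pi}2)=0\neq E_w(-\frac{i\pi}2)$. The line $\CC w_t$ is periodic in $t$, so a multiple of $w$ belongs to $\Omega(W)$. Theorem \ref{thm:Regular}~(2) gives (3).
\end{proof}

\begin{corollary}\label{cor:Exact}
If $\Re\nu>0$, the following are equivalent: $W$ is regular; $L_W$ has a Riesz basis of root functions; $L_W$ has a Schauder basis of root functions.
\end{corollary}

\begin{proof}
At most two distinct eigenvalues of $\Theta$ share a real part. So for $w'\in\Omega(W)$ the zeros of $E_{w'}$ are simple and lie on one horizontal line. If $W$ is not regular, then for some $w'$ this line is $\Im t=\frac\pi2$ or $\Im t=-\frac\pi2$, and Theorem \ref{thm:Regular}~(2) applies. Otherwise Theorem \ref{thm:Regular}~(1) applies.
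\end{proof}

\begin{example}
Let $\Re\alpha\geq1$, $\beta\in i\RR\setminus\{0\}$ and $W=\CC(x^\beta+cx^{-\beta})$. Then $L_W$ has a Riesz basis of root functions if and only if
\begin{equation*}
 \left|\frac{c\,k(-\beta,\alpha)}{k(\beta,\alpha)}\right|\notin\big\{e^{\pi|\beta|},e^{-\pi|\beta|}\big\}.
\end{equation*}
\end{example}

\end{document}
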